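\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\d{\partial}
\def\one{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Sharp conditions for uniform convergence to quasi-stationarity of multi-dimensional birth and death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider birth and death processes of competing species, absorbed at the first extinction of a species, and ask when the conditional distributions converge exponentially fast, uniformly in the initial distribution. For state-dependent coefficients, we find exactly how fast the ratio of inter-specific to intra-specific competition may grow. In the logistic case, a ratio $\exp(k/(\log k)^a)$ at population size $k$ is allowed for every $a>0$, while exponential growth can destroy uniformity. For constant coefficients, we give a necessary and sufficient condition, in any dimension, when some species have no intra-specific competition but compete with all the others. In the Lotka--Volterra case this condition is an explicit inequality between the birth, death and competition rates. The proofs rest on estimates for the process conditioned to reach a fixed state before absorption.
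\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the long time behaviour of $r$ competing species on the event that none of them has disappeared. The model is that of Champagnat and Villemonais~\cite{CV15}. It is the Markov process $(X_t,t\geq0)$ on $\ZZ_+^r$ which jumps from $n$ to $n+e_i$ and to $n-e_i$ at the respective rates
\begin{equation}
\label{eq:rates}
B_i(n)=n_ib_i(n),\qquad D_i(n)=n_i\Big[d_i(n)+\Big(\sum_{j=1}^rc_{ij}(n)n_j\Big)^\gamma\Big].
\end{equation}
Here $(e_i)$ is the canonical basis, $b_i$ and $d_i$ are per capita birth and death rates, and $c_{ij}\geq0$ measures the harm done by species $j$ to species $i$. The exponent $\gamma$ is positive, and $\gamma=1$ gives the Lotka--Volterra model.

Let $E=\NN^r=\{1,2,\ldots\}^r$ and $|n|=n_1+\dots+n_r$. Let $\tau_\d$ be the hitting time of the absorbing set $\d=\ZZ_+^r\setminus E$. A probability measure $\alpha$ on $E$ is quasi-stationary if $\PP_\alpha(X_t\in\cdot\mid t<\tau_\d)=\alpha$ for all $t$. The question is whether there are such a measure and constants $C,\lambda>0$ with
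\begin{equation}
\label{eq:conv}
\big\|\PP_\mu(X_t\in\cdot\mid t<\tau_\d)-\alpha\big\|_{TV}\leq Ce^{-\lambda t}
\end{equation}
for all $t\geq0$ and all probability measures $\mu$ on $E$. This property makes $\alpha$ unique and makes the process conditioned never to be absorbed uniformly ergodic~\cite{CV16}. For general background, see~\cite{MV12}.

In~\cite{CV15}, property~\eqref{eq:conv} is obtained when inter-specific competition is negligible compared with intra-specific competition, and when all the $c_{ij}$ equal one constant and $r<1+e\gamma$. Related results are in~\cite{CV16b}. The closest later work is~\cite{CV21}, which covers in every dimension the competitive Lotka--Volterra models with constant coefficients and all $c_{ii}>0$, as well as weakly cooperative ones. For general rates, it asks that the absorption rate at size $k$ be at most of the order of the downward drift of $|X|$ divided by $k$. This approach was carried over to reaction networks in~\cite{HW}. The criteria of~\cite{CV23,Vel} tolerate larger absorption rates, but their constant $C$ depends on $\mu$. Velleret~\cite{Vel} showed that this dependence cannot be removed for some one-dimensional chains with catastrophes.

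We determine where uniformity ends, in two settings. In Section~\ref{sec:one}, we replace the domination hypothesis of~\cite[Thm.~2.1]{CV15} by a growth bound on the ratios $c_{jk}(n)/c_{ii}(n)$, and we characterize the bounds that guarantee~\eqref{eq:conv}. They allow the absorption rate to exceed the drift by a stretched exponential factor or more. In Section~\ref{sec:two}, the coefficients are constant and some $c_{ii}$ may vanish, a case excluded from the theorems of~\cite{CV15,CV21} on these models. We obtain a necessary and sufficient condition for~\eqref{eq:conv}. For instance, if $r=2$, $\gamma=1$, $c_{11}=0$ and the other $c_{ij}$ are positive, then~\eqref{eq:conv} holds if and only if
\[
b_1c_{12}>d_1(c_{12}+c_{21}).
\]
Section~\ref{sec:ext} treats catastrophes, cooperation and sparse interactions.

Throughout, $c$ and $C$ without indices denote positive constants that may change from line to line.

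\section{General birth and death functions with strong inter-specific competition}
\label{sec:one}

We call \emph{gauge} a nondecreasing function $\ell:\NN\to[1,\infty)$ with $\ell(k)\geq\log k$.

\begin{hyp}
\label{hyp1}
\leavevmode
\begin{description}
\item[\textmd{(H1)}] There are $\bar b,\bar d,\underline c>0$, $\beta_1\geq0$ and $\beta_2<1$ with $\theta:=\gamma(1-\beta_2)>\beta_1$ such that, for all $n\in E$ and all $i$,
\[
0<b_i(n)\leq\bar b|n|^{\beta_1},\qquad0\leq d_i(n)\leq\bar d|n|^{\beta_1},\qquad c_{ii}(n)\geq\underline c|n|^{-\beta_2}.
\]
\item[\textmd{(H$_\ell$)}] There is $C>0$ such that $c_{jk}(n)\leq e^{C\ell(|n|)}c_{ii}(n)$ for all $n\in E$ and all $i,j,k$.
\end{description}
\end{hyp}

Hypothesis (H1) is that of~\cite{CV15}. The second hypothesis made there is
\[
\sum_{j\neq k}c_{jk}(n)+\frac1{|n|}\sum_jc_{jj}(n)=o(c_{ii}(n))\quad\text{for all }i,
\]
which implies (H$_\ell$) with $\ell(k)=1+\log k$. We say that a gauge is \emph{admissible} if
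\begin{equation}
\label{eq:adm}
\ell(k)=O(k^\theta)\qquad\text{and, when }r\geq1+\theta,\qquad\sum_{k\geq2}\frac{\ell(k)}{k^{1+\theta}\log k}<\infty.
\end{equation}

\begin{thm}
\label{thm:one}
Fix $r\geq2$, exponents $\gamma,\beta_1,\beta_2$ as in \textup{(H1)}, and a gauge $\ell$.
\begin{itemize}
\item[\textup{(i)}] If $\ell$ is admissible, Assumption~\ref{hyp1} implies~\eqref{eq:conv}.
\item[\textup{(ii)}] If $\ell$ is not admissible, there are coefficients satisfying Assumption~\ref{hyp1} for which~\eqref{eq:conv} fails.
\end{itemize}
\end{thm}

\begin{rem}
Under (H1), all competition coefficients of at most polynomial growth therefore give~\eqref{eq:conv}, in every dimension. A gauge equal to $k^\theta/(\log k)^a$ for large $k$ is admissible for every $a>0$. A gauge equal to $k^\theta$ for large $k$ is admissible exactly when $r<1+\theta$. Part (ii) says that the growth bound cannot be improved; it does not say that every model violating it fails~\eqref{eq:conv}.
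\end{rem}

The next three propositions concern a non-explosive process with arbitrary positive rates $B_i,D_i$ on $E$. It may also jump from $n$ to $\d$ at a catastrophe rate $a(n)\geq0$. We write $B=\sum_iB_i$, $D=\sum_iD_i$ and $q=B+D+a$. Functions on $E$ are extended by $0$ on $\d$, and $L$ is the generator. We use repeatedly the following standard fact: if $V,f\geq0$ and $LV\leq-fV$ on a subset of $E$, then $V(X_t)\exp(\int_0^tf(X_s)\,ds)$, stopped on leaving this subset, is a supermartingale.

Let $o=(1,\ldots,1)$. Suppose that absorption is almost sure. By~\cite[Thm.~2.1]{CV16}, applied with the measure $\delta_o$, property~\eqref{eq:conv} holds if there are $t_0,c>0$ such that, for all $n\in E$,
\begin{itemize}
\item[(A1)] $\PP_n(X_{t_0}=o)\geq c\,\PP_n(t_0<\tau_\d)$;
\item[(A2)] $\PP_o(t<\tau_\d)\geq c\,\PP_n(t<\tau_\d)$ for all $t\geq0$.
\end{itemize}
To check these conditions, let $T$ be the hitting time of $o$ and set
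\[
h(n)=\PP_n(T<\infty),\qquad\QQ_n=\PP_n(\,\cdot\mid T<\infty),
\]
\[
\sigma_N=\inf\{t\geq0:X_t\in E,\ |X_t|\leq N\}.
\]
We also write $\QQ_n[\cdot]$ for expectations. Up to time $T$, the family $(\QQ_n)$ is the Doob transform of $(\PP_n)$ by $h$, and it is strong Markov. The event $\{T<\infty\}$ depends only on the jump chain. Hence, under $\QQ_n$ and given the jump chain, the holding times are still independent and exponential with rates $q$.

Fang and Mao~\cite{FM} use this transform in dimension one, in a regime where $\inf h>0$. Here $h$ may decay faster than exponentially. The bound $\PP_n(t<\tau_\d)\leq Ch(n)$ proved below is a form of ground state domination, whose link with uniform quasi-ergodicity is known for Feynman--Kac semigroups; see~\cite{CKSS} and the references there.

\begin{prop}
\label{prop:crit}
Assume that there are $p,c,C>0$ with the following properties.
\begin{itemize}
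\item[\textup{(C1)}] Some $V:E\to[1,\infty)$ tends to infinity, satisfies $V(n)\leq e^{C|n|^p}$, and satisfies $LV(n)\leq-c|n|^pV(n)$ for large $|n|$.
\item[\textup{(C2)}] $h(n)\geq e^{-C|n|^p}$ for all $n\in E$.
\item[\textup{(C3)}] For all large powers of two $N$ and all $|n|\leq2N$, we have $\QQ_n[e^{cN^p\sigma_N}]\leq e^{N^p\delta_N}$, where the sum $\Delta$ of the $\delta_N$ over these $N$ is finite.
\end{itemize}
Then~\eqref{eq:conv} holds.
\end{prop}

\begin{proof}
Condition (C1) excludes explosion and, with irreducibility, makes absorption almost sure. In this proof $c$ is fixed, and $N,M,N_0$ are large powers of two.

\medskip\noindent\textit{Step 1: Survival far from the origin.}
For $M\geq N$ and $|n|\leq2M$, Jensen's inequality and (C3) give $\QQ_n[e^{cN^p\sigma_M}]\leq e^{N^p\delta_M}$. The strong Markov property at the successive times $\sigma_M$ yields
\begin{equation}
\label{eq:chain}
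\QQ_n\big[e^{cN^p\sigma_N}\big]\leq e^{N^p\Delta}\quad\text{for all }n\in E.
\end{equation}
For $|m|\leq2N$, (C1) and (C2) give
\[
\PP_m(s<\sigma_N\wedge\tau_\d)\leq V(m)e^{-cN^ps}\leq h(m)e^{N^p(C-cs)}.
\]
We apply this at time $\sigma_{2N}\leq\sigma_N$ and obtain
\[
\PP_n(\sigma_{2N}\leq t<\sigma_N\wedge\tau_\d)\leq e^{N^p(C-ct)}h(n)\,\QQ_n\big[e^{cN^p\sigma_{2N}}\big]\leq h(n)e^{N^p(C+\Delta-ct)}.
\]
Put $t_1=2(C+\Delta+1)/c$, and fix $N_0$ with $cN_0^p/2>q(o)$. Summing over $N\geq N_0$ gives
\begin{equation}
\label{eq:far}
\PP_n(t<\sigma_{N_0}\wedge\tau_\d)\leq Ch(n)e^{-cN_0^pt/2},\qquad t\geq t_1.
\end{equation}

\medskip\noindent\textit{Step 2: Proof of (A1).}
Since $h$ is bounded below on $\{|m|\leq N_0\}$, we have $\PP_n(\sigma_{N_0}<\infty)\leq Ch(n)$. With~\eqref{eq:far}, this gives $\PP_n(t_1<\tau_\d)\leq Ch(n)$. On the other hand, by~\eqref{eq:chain},
\[
\PP_n(\sigma_{N_0}\leq t_1)\geq h(n)\,\QQ_n(\sigma_{N_0}\leq t_1)\geq h(n)/2.
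\]
Finally, $\PP_m(X_s=o)$ is bounded below for $|m|\leq N_0$ and $1\leq s\leq t_1+1$. Hence (A1) holds with $t_0=t_1+1$.

\medskip\noindent\textit{Step 3: Proof of (A2).}
We argue as in~\cite{CV15}. Let $u(t)=\PP_o(t<\tau_\d)$. Staying at $o$ shows that $u(t-s)\leq e^{q(o)s}u(t)$ for $s\leq t$. Also $u(t)\geq u(t+1)\geq\PP_o(X_1=m)\PP_m(t<\tau_\d)$ for all $m$. The strong Markov property at $\sigma_{N_0}$ thus gives
\[
\PP_n(t<\tau_\d)\leq Cu(t)\,\EE_n\big[e^{q(o)(\sigma_{N_0}\wedge\tau_\d)}\big].
\]
The last expectation is bounded in $n$ by~\eqref{eq:far}.
\end{proof}

All our negative results come from the following converse.

\begin{prop}
\label{prop:nec}
If~\eqref{eq:conv} holds, there are $t,c>0$ such that, for all $n\in E$,
\[
h(n)\geq\PP_n(T\leq t)\geq c\,\PP_n(t<\tau_\d)\qquad\text{and}\qquad\QQ_n(T\leq t)\geq c.
\]
\end{prop}

\begin{proof}
Irreducibility gives $\alpha(o)>0$. For large $t$ and all $n$, we then have $\PP_n(X_t=o)\geq\frac12\alpha(o)\PP_n(t<\tau_\d)$, which proves the first claim. The second follows from the first and from $h(n)\leq\PP_n(T\leq t)+\PP_n(t<\tau_\d)$.
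\end{proof}

We now check (C1)--(C3) under conditions on the jump rates alone.

\begin{prop}
\label{prop:rates}
Let $r\geq1$ and $\theta,\varepsilon>0$, and let $\ell$ be a gauge satisfying~\eqref{eq:adm}. Assume that, for some $c_0,C>0$ and all large $|n|$,
\begin{equation}
\label{eq:R}
q(n)\geq c_0|n|^{1+\theta},\qquad\sum_{i:\,n_i\geq2}D_i(n)\geq e^{-C\ell(|n|)}q(n),
\end{equation}
and $B(n)\leq|n|^{-\varepsilon}q(n)$. Then~\eqref{eq:conv} holds.
\end{prop}

\begin{proof}
We take $p=1+\theta$. The function $V(n)=2^{|n|}$ satisfies $LV/V\leq B-(q-B)/2\leq-q/4$ for large $|n|$, which gives (C1). The process reaches $o$ if its first $|n|-r$ jumps are non-absorbing deaths. Therefore
\begin{equation}
\label{eq:hlow}
h(n)\geq e^{-C|n|\ell(|n|)},
\end{equation}
and (C2) follows from $\ell(k)=O(k^\theta)$.

To prove (C3), let $N$ be large, $N<|n|\leq2N$ and $\lambda=c_0N^p/2$. Let $(Y_j)$ be the jump chain, and let $J$ be the number of jumps up to time $\sigma_N\wedge\tau_\d$. Then
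\begin{equation}
\label{eq:w}
\QQ_n\big[e^{\lambda\sigma_N}\big]=\QQ_n\Big[\prod_{j<J}w(Y_j)\Big],\qquad w(m):=\frac{q(m)}{q(m)-\lambda}\leq\min\big\{2,e^{(N/|m|)^p}\big\}.
\end{equation}

\medskip\noindent\textit{Step 1: The case $r\geq1+\theta$.}
If $J>j\geq2N$, at least $(j-N)/2\geq j/4$ of the first $j$ jumps are births. A union bound over their positions gives
\begin{equation}
\label{eq:J}
\PP_n(J>j)\leq2^jN^{-\varepsilon j/4}\leq N^{-\varepsilon j/8},\qquad j\geq2N.
\end{equation}
Dividing by $h(n)$ and using~\eqref{eq:hlow}, we get $\QQ_n(J>j)\leq N^{-\varepsilon j/16}$ for all $j\geq j_0:=\lceil CN\ell(2N)/\log N\rceil$, provided $C$ is large. Hence $\QQ_n[e^{\lambda\sigma_N}]\leq\QQ_n[2^J]\leq2^{j_0+1}$. We may thus take
\[
\delta_N=\frac{C\ell(2N)}{N^\theta\log N}\leq C\sum_{2N\leq k<4N}\frac{\ell(k)}{k^{1+\theta}\log k},
\]
which is summable over powers of two.

\medskip\noindent\textit{Step 2: The case $r<1+\theta$.}
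We use the classical loop-erasure decomposition~\cite{LL}. The path $(Y_0,\ldots,Y_J)$ corresponds bijectively to a self-avoiding path $(x_0,\ldots,x_k)$ together with, for each $i<k$, a possibly trivial closed path at $x_i$ in $\{m\in E:|m|>N\}\setminus\{x_0,\ldots,x_{i-1}\}$. For such a closed path $\omega$, let $P(\omega)$ be the product of its transition probabilities under $\PP$, and let $w(\omega)$ be the product of $w$ over the starting points of its steps. Put $G_i=\sum_\omega P(\omega)\geq1$ and $G_i'=\sum_\omega P(\omega)w(\omega)$. The density of $\QQ_n$ with respect to $\PP_n$ on these paths is $h(x_k)/h(n)$, which does not depend on the loops. Given the self-avoiding path, the product in~\eqref{eq:w} therefore has mean $\prod_{i<k}w(x_i)G_i'/G_i$.

A closed path at $x_i$ of length $2j$ contains $j$ births, so these paths have total probability at most $4^jN^{-\varepsilon j}$. Their points $m$ satisfy $|x_i|\leq(1+j)|m|$, whence
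\[
\log w(\omega)\leq2j\min\big\{1,(1+j)^p(N/|x_i|)^p\big\}.
\]
Using $e^u-1\leq ue^u$, we find that, for large $N$,
\[
G_i'-G_i\leq\Big(\frac N{|x_i|}\Big)^p\sum_{j\geq1}2j(1+j)^p\big(4e^2N^{-\varepsilon}\big)^j\leq\Big(\frac N{|x_i|}\Big)^p.
\]
The $x_i$ are distinct and $p>r$, so
\[
\QQ_n\big[e^{\lambda\sigma_N}\big]\leq\exp\Big(2\sum_{x\in E,\,|x|>N}(N/|x|)^p\Big)\leq e^{CN^r}.
\]
This is (C3) with $\delta_N=CN^{r-p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
\textit{Step 1: Proof of (i).}
Let $|n|>r$ and let $n_i\geq2$ be a largest coordinate. Then $D_i(n)\geq c_{ii}(n)^\gamma(|n|/r)^{1+\gamma}\geq c|n|^{1+\theta}$ and $B(n)\leq\bar b|n|^{1+\beta_1}$. Moreover,
\[
q(n)\leq(\bar b+\bar d)|n|^{1+\beta_1}+e^{C\ell(|n|)}c_{ii}(n)^\gamma|n|^{1+\gamma}\leq e^{C'\ell(|n|)}D_i(n)
\]
for some $C'$. Proposition~\ref{prop:rates} applies with any $\varepsilon\in(0,\theta-\beta_1)$.

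\medskip
For (ii), we take $d_i=0$, $0<b_i\leq1$ and $c_{ij}(n)=|n|^{-\beta_2}A_i(n)^{1/\gamma}$, where $1\leq A_i(n)\leq e^{C\ell(|n|)}$. Assumption~\ref{hyp1} then holds, and
\[
D_i(n)=n_i|n|^\theta A_i(n).
\]
In both constructions below, the values of $A_i$ and $b_i$ that are not specified equal $1$.

\medskip\noindent\textit{Step 2: Proof of (ii) when $\ell(k)/k^\theta$ is unbounded.}
For each power of two $N\geq2$, set $A_1(n)=e^{\ell(N)}$ on the wall $\{N<n_r\leq3N/2\}$. Start from $n=(1,\ldots,1,3N/2+1)$ with $N$ large. Staying at $n$ gives $\PP_n(t<\tau_\d)\geq e^{-CN^{1+\theta}t}$.

To reach $o$, the process must make, among its first $J$ jumps, at least $N/2$ deaths of type $r$ from this wall. Given the past, each jump is of this kind with probability at most $2Ne^{-\ell(N)}$. Estimate~\eqref{eq:J} used only the bound on $B/q$, so it holds here with $\varepsilon=\theta$. Taking $j=\lceil N^{2+\theta}\rceil$, we get
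\[
h(n)\leq N^{-\theta j/8}+\big(2Nje^{-\ell(N)}\big)^{N/2}.
\]
As $\ell$ is monotone, $\ell(N)/N^\theta\to\infty$ along some sequence of powers of two. Along this sequence $N^{-1-\theta}\log h(n)\to-\infty$. By Proposition~\ref{prop:nec}, property~\eqref{eq:conv} fails.

\medskip\noindent\textit{Step 3: Construction in the remaining case.}
Now $\ell(k)=O(k^\theta)$, $\theta\leq r-1$, and the series in~\eqref{eq:adm} diverges. We force the conditioned process to make long detours. Write $n=(x,n_r)$ with $x\in\NN^{r-1}$, call $n_r$ the \emph{floor}, and let $\one=(1,\ldots,1)\in\NN^{r-1}$. For $m\in\{3,6,9,\ldots\}$, put
\[
K=K_m=2\big\lceil(\ell(m)/\log m)^{1/(r-1)}\big\rceil.
\]
Then $K=O(m)$, and $K^{r-1}$ is of order $\ell(m)/\log m$. The following rates depend on constants $\Lambda>0$ and $\varepsilon_m\in(0,1]$, chosen below.
\begin{itemize}
\item On floor $m+2$, the birth of type $i<r$ is \emph{open} if $x\in\{1,\ldots,K\}^{r-1}$, $x_i<K$, and the coordinates $x_1,\ldots,x_{i-1}$ all equal $K$ when $x_i$ is odd and all equal $1$ when $x_i$ is even. All other births from floors $m$, $m+1$ and $m+2$ are \emph{closed}, and for these $b_i(n)=\varepsilon_m/|n|$.
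\item On floor $m+1$, $A_1(n)=e^{\Lambda\ell(|n|)}$ if $x\neq K\one$.
\item On floor $m$, $A_i(n)=e^{\Lambda\ell(|n|)}$ for every $i<r$ with $x_i\geq2$.
\end{itemize}

Consider paths on floor $m+2$ made of open births and deaths, along which the first $i$ coordinates go from all $1$ to all $K$. Each has at least $(K/2)^i$ steps. This is clear for $i=1$. For $i\geq2$, let $t_j$ be the first passage of $x_i$ from $j$ to $j+1$, and let $t_0=0$. For each odd $j<K$, the first $i-1$ coordinates go from all $1$ to all $K$ between $t_{j-1}$ and $t_j$, and the claim follows by induction. Conversely, alternately raising and lowering the first $i-1$ coordinates gives, by induction, such a path with $O(K^i)$ steps inside the box.

Let $z_m=(\one,m+2)$, including for $m=0$. There is thus a path of length $O(K^{r-1})$ from $z_m$ to $z_{m-3}$, through $(K\one,m+2)$, $(K\one,m)$ and $(\one,m)$. Each of its steps has probability at least $m^{-C}$, with $C$ independent of $\Lambda$ and of the $\varepsilon_m$. Hence there is $C_0\geq2$, also independent of them, such that
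\begin{equation}
\label{eq:g}
h(z_m)\geq g_mh(z_{m-3}),\qquad g_m:=e^{-C_0\ell(m)}\leq m^{-2},
\end{equation}
and $h(z_0)\geq g_0:=g_3$. We choose $\Lambda=3+4C_0$ and $\varepsilon_m=\frac13g_m^2\,g_0g_3\cdots g_m$, so that $3\varepsilon_m\leq g_m^2h(z_m)$.

\medskip\noindent\textit{Step 4: The conditioned process takes the detours.}
Start anywhere on floor $m+2$, and run the process until it reaches floor $m-1$ or is absorbed. Call \emph{leak} a death of type $r$ from $(x,m+1)$ with $x\neq K\one$, or from $(x,m)$ with $x\neq\one$. Call \emph{fault} a leak or a closed birth.

Closed births have total rate at most $\varepsilon_m$, and $D_r\geq1$ on each of the three floors. So a closed birth occurs with probability at most $3\varepsilon_m$. Before any closed birth, $|X|$ decreases at each jump from floors $m+1$ and $m$. So a leak occurs before any closed birth with probability at most
\[
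\sum_{k\geq m}ke^{-\Lambda\ell(k)}\leq g_m^4\sum_{k\geq3}k^{-2}\leq g_m^4.
\]
Let $\bar h_m=\sup_xh(x,m+2)$. The probability that a fault occurs and $T<\infty$ is at most
\[
F_m:=g_m^2h(z_m)+g_m^4\bar h_{m-3}.
\]
Without a fault, floor $m-1$ can only be entered at $z_{m-3}$. Hence $\bar h_m\leq h(z_{m-3})+F_m$.

We claim that $\bar h_m\leq2h(z_m)/g_m$. This holds for $m=0$. If it holds for $m-3$, then~\eqref{eq:g} and $g_{m-3}\geq g_m$ give $\bar h_{m-3}\leq2h(z_m)/g_m^2$. Thus $F_m\leq3g_m^2h(z_m)$, and the claim for $m$ follows. In particular, under $\QQ_{z_m}$ a fault occurs with probability at most $3m^{-4}$.

A path from $z_m$ to $z_{m-3}$ without a fault stays in the box $\{1,\ldots,K\}^{r-1}$ and visits $(K\one,m+1)$. It has no birth on floor $m+1$, so it also visits $(K\one,m+2)$. It therefore makes at least $(K/2)^{r-1}\geq\ell(m)/\log m$ jumps from states where $q\leq Cm^{1+\theta}$. Given the jump chain, the mean of $e^{-T}$ is $\prod(1+1/q)^{-1}\leq(1+\sum1/q)^{-1}$, where the product and the sum run over the jumps up to $T$. For multiples of three $m_0\leq M$, the strong Markov property gives
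\[
\QQ_{z_M}[e^{-T}]\leq3\sum_{m\geq m_0}m^{-4}+\Big(1+c\sum_{\substack{m_0\leq m\leq M\\ 3\mid m}}\frac{\ell(m)}{m^{1+\theta}\log m}\Big)^{-1}.
\]
The last sum diverges as $M\to\infty$, because $\ell$ is monotone. Letting $M\to\infty$ and then $m_0\to\infty$, we find that $\QQ_{z_M}(T\leq t)\to0$ for every $t$. By Proposition~\ref{prop:nec}, property~\eqref{eq:conv} fails.
\end{proof}

\section{Birth and death processes with constant coefficients and vanishing intra-specific competition}
\label{sec:two}

We now let some species be limited only by the others.

\begin{hyp}
\label{hyp2}
We have $r\geq2$, and the coefficients $b_i>0$, $d_i\geq0$, $c_{ij}\geq0$ are constant. For every $i$ in $I:=\{i:c_{ii}=0\}$ and every $j\neq i$, both $c_{ij}$ and $c_{ji}$ are positive.
\end{hyp}

For $i\in I$ and $u\geq0$, define
\[
H_i(u)=d_iu-\frac{b_iu}{1+u}+\sum_{j\neq i}(c_{ij}u-c_{ji}),\qquad s_i=\min_{j\neq i}\frac{c_{ji}}{c_{ij}}.
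\]

\begin{thm}
\label{thm:two}
Let Assumption~\ref{hyp2} hold.
\begin{itemize}
\item[\textup{(i)}] If $\gamma>1$, then~\eqref{eq:conv} holds.
\item[\textup{(ii)}] If $\gamma=1$, then~\eqref{eq:conv} holds if and only if $H_i(s_i)<0$ for all $i\in I$.
\item[\textup{(iii)}] If $\gamma<1$, then~\eqref{eq:conv} holds if and only if $I=\emptyset$.
\end{itemize}
\end{thm}

\begin{rem}
For $r=2$, the inequality $H_1(s_1)<0$ reads $b_1c_{12}>d_1(c_{12}+c_{21})$. In particular, \eqref{eq:conv} holds for the two-species competition process of~\cite{RR}, where $\gamma=1$ and $d_i=c_{ii}=0$.

A \emph{large} birth rate thus helps the conditioned process to come down from infinity. Informally, a rare species $2$ must outlast a huge population of type $1$. If it stays rare, it faces the descendants of this population too. If it first grows to a moderate size, it removes the population before many births occur. The second scenario is the more likely one when $b_1$ is large.
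\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Birth rates are linear, so there is no explosion. If $I=\emptyset$, Theorem~\ref{thm:one} applies for every $\gamma$. If $\gamma>1$, then $c|n|^\gamma\leq q(n)\leq C|n|^{1+\gamma}$, since every column of $(c_{ij})$ has a positive entry. Also $B(n)\leq C|n|$ and $D_i(n)\geq c$. Proposition~\ref{prop:rates} applies with $\theta=\gamma-1$ and $\ell(k)=1+\log k$, which proves (i).

From now on $\gamma\leq1$ and $I\neq\emptyset$. When we consider one element of $I$, we label it $1$. We then write $n=(x,y)$ with $y=(y_2,\ldots,y_r)$, and $H=H_1$, $s=s_1$. In Steps 1--4, $\gamma=1$.

\medskip\noindent\textit{Step 1: A Lyapunov function along an axis.}
For $0<u<s$ and $R>1$, let $W(x,y)=(1+u)^{-x}R^{|y|}$. If $x\geq R^2$, then $R\leq x/R$, and so
\[
\frac{LW}W\leq x\Big(d_1u-\frac{b_1u}{1+u}\Big)+x\sum_{j\geq2}y_j\Big(c_{1j}u-c_{j1}+\frac{b_j+c_{j1}}R\Big).
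\]
We have $c_{1j}u-c_{j1}\leq-c_{1j}(s-u)$. When $R(s-u)$ is large, each factor multiplying $y_j$ is therefore nonpositive, and we may replace $y_j$ by $1$. Hence there is $C_1$, depending only on the coefficients, such that
\begin{equation}
\label{eq:W}
LW\leq x\big(H(u)+C_1/R\big)W\qquad\text{if }R(s-u)\geq C_1\text{ and }x\geq R^2.
\end{equation}

\medskip\noindent\textit{Step 2: Conditions (C1) and (C2) with $p=1$.}
Let $n_i$ be a largest coordinate of $n$, and let $\rho(n)=|n|-n_i$. Up to constant factors,
\begin{equation}
\label{eq:order}
D_i(n)\asymp q(n)\asymp\begin{cases}|n|^2&\text{if }i\notin I,\\ |n|\rho(n)&\text{if }i\in I.\end{cases}
\end{equation}
Lowering a largest coordinate at each jump shows that $h(n)\geq e^{-C|n|}$, which is (C2).

Fix $\eta\in(0,1)$ such that $b_i(e^\eta-1)<(1-e^{-1})\sum_{j\neq i}c_{ji}$ for all $i\in I$. Let $V(n)=e^{\eta|n|+\rho(n)}$. The function $\rho$ is nondecreasing and $1$-Lipschitz in each coordinate, so $LV/V\leq e^2B-(1-e^{-\eta})D$. As $B(n)\leq C|n|$, this is at most $-cq$ when $q(n)/|n|$ exceeds a suitable constant. By~\eqref{eq:order}, the other large states have $i\in I$ and $\rho(n)$ bounded. At these states,
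\[
\frac{LV}V\leq n_i\Big(b_i(e^\eta-1)-(1-e^{-1})\sum_{j\neq i}c_{ji}\Big)+C.
\]
Thus $LV\leq-cqV$ outside a finite set, and (C1) holds. Together with (C2), this also gives, for large $N$ and $|n|\leq2N$,
\begin{equation}
\label{eq:intq}
\QQ_n\Big[\exp\Big(c\int_0^{\sigma_N}q(X_t)\,dt\Big)\Big]\leq\frac{V(n)}{h(n)}\leq e^{CN}.
\end{equation}

\medskip\noindent\textit{Step 3: Sufficiency in (ii).}
Assume that $H_i(s_i)<0$ for all $i\in I$. We prove (C3). For $i\in I$, let $\Theta_i$ be the time spent before $T$ in
\[
\Gamma_i=\{n\in E:N/2\leq n_i\leq N^{9/8},\ |n|-n_i\leq N^{1/8}\}.
\]
Let $\Theta_0$ be the time spent before $\sigma_N$ outside all these sets. By~\eqref{eq:order}, $q\geq cN^{9/8}$ during the latter time. So~\eqref{eq:intq} and Jensen's inequality give, for $i=0$,
\begin{equation}
\label{eq:theta}
\QQ_n\big[e^{cN\Theta_i}\big]\leq e^{CN^{7/8}},\qquad|n|\leq2N.
\end{equation}
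It suffices to prove~\eqref{eq:theta} for $i=1\in I$. Indeed, $\sigma_N\leq\Theta_0+\sum_{i\in I}\Theta_i$, so H\"older's inequality then gives (C3) with $\delta_N=CN^{-1/8}$.

Take $R=N^{1/4}$ and $u=s-C_1/R$ in~\eqref{eq:W}, and put $\lambda=|H(s)|N/4$. For large $N$, we have $LW\leq0$ on $\{x\geq\sqrt N\}$ and $LW\leq-\lambda W$ on $\Gamma_1$. Let $S$ be the hitting time of $E\cap\{x<\sqrt N\}$, and let $\Theta$ be the time spent in $\Gamma_1$ before $S$. For $n=(x,y)\in\Gamma_1$,
\[
\Phi(n):=\EE_n\big[e^{\lambda\Theta};S<\infty\big]\leq(1+u)^{\sqrt N-x}R^{N^{1/8}}\leq\min\Big\{\frac12,\ (1+s)^{-x}e^{CN^{7/8}}\Big\}.
\]
Here we used $x\geq N/2$ and $x(s-u)\leq C_1N^{7/8}$. On $\{T<\infty\}$, the time $\Theta_1$ is accumulated during finitely many successive passages from $\Gamma_1$ to $\{x<\sqrt N\}$. Summing over their number and using the strong Markov property, we get
\begin{equation}
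\label{eq:up}
\EE_n\big[e^{\lambda\Theta_1};T<\infty\big]\leq\Phi(n)\sum_{k\geq0}2^{-k}\leq2(1+s)^{-x}e^{CN^{7/8}}.
\end{equation}

We need a matching lower bound on $h(n)$. Choose $j$ with $c_{j1}=sc_{1j}$, and let $m=\lceil\sqrt x\rceil$. Let $y'$ have $y_j'=m$ and all other coordinates equal to $1$. Consider the path that goes from $(x,y)$ to $(x,y')$, then to $(1,y')$, then to $o$, each time by a shortest route. Its first and last parts have $O(\sqrt x)$ steps, each of probability at least $x^{-3}$. At a state $(k,y')$ of the middle part, $D_1\geq c_{1j}km$ and $q\leq(c_{1j}+c_{j1})km+C(k+m^2)$. Hence
\[
\frac q{D_1}\leq(1+s)\exp\Big(\frac Cm+\frac{Cm}k\Big).
\]
Multiplying over $2\leq k\leq x$ gives
\[
h(n)\geq(1+s)^{-x}e^{-C\sqrt x\log x}\geq(1+s)^{-x}e^{-CN^{7/8}}.
\]
With~\eqref{eq:up}, this proves the bound in~\eqref{eq:theta} for every $n\in\Gamma_1$. The strong Markov property at the entrance time in $\Gamma_1$ extends it to all $n\in E$. Proposition~\ref{prop:crit} now gives~\eqref{eq:conv}.

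\medskip\noindent\textit{Step 4: Necessity in (ii).}
We begin with a bound valid for all $\gamma\leq1$. For fixed $y$, put
\[
\tilde d(y)=d_1+\Big(\sum_{j\geq2}c_{1j}y_j\Big)^\gamma,\qquad\kappa(y)=\sum_{j\geq2}c_{j1}^\gamma y_j.
\]
Let $Z$ be the linear birth and death process with per capita rates $b_1$ and $\tilde d(y)$. At $(x,y)$, the last $r-1$ coordinates jump at total rate at most $\kappa(y)x^\gamma+C_y$. Requiring that they do not move gives
\begin{equation}
\label{eq:freeze}
\PP_{(N,y)}(t<\tau_\d)\geq e^{-C_yt}\,\EE\Big[e^{-\kappa(y)\int_0^tZ_v^\gamma dv};Z_t>0\,\Big|\,Z_0=N\Big].
\end{equation}

Now let $\gamma=1$, $y=\one$ and $H(s)\geq0$. The function $H$ is convex and $H(0)<0$. It therefore has a unique positive zero $u_*$, which satisfies $u_*\leq s$, and $H<0$ on $[0,u_*)$. The function
\[
\phi(t)=\EE\big[e^{-\kappa\int_0^tZ_vdv}\mid Z_0=1\big]
\]
decreases strictly to a limit $\phi_\infty\in(0,1)$. Conditioning on the first jump gives $(b_1+\tilde d+\kappa)\phi_\infty=b_1\phi_\infty^2+\tilde d$, that is, $H(1/\phi_\infty-1)=0$. Hence $\phi(t)>(1+u_*)^{-1}$ for all $t$.

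Fix $t>0$. By the branching property, and by asking that one given family survive, \eqref{eq:freeze} gives $\PP_{(N,\one)}(t<\tau_\d)\geq c_t\,\phi(t)^{N-1}$ with $c_t>0$. Choose $u\in(0,u_*)$ with $(1+u)^{-1}<\phi(t)$. By~\eqref{eq:W}, there is a constant $R$ such that $LW\leq0$ on $\{x\geq R^2\}$. Stopping on leaving this set gives $h(N,\one)\leq C(1+u)^{-N}$. Thus $h(N,\one)/\PP_{(N,\one)}(t<\tau_\d)\to0$ for every $t$, and Proposition~\ref{prop:nec} rules out~\eqref{eq:conv}.

\medskip\noindent\textit{Step 5: Necessity in (iii).}
Let $\gamma<1$ and $\nu(y)=\tilde d(y)-b_1$. The ratio $\nu(y)/\kappa(y)$ is positive for large $|y|$ and tends to $0$. It therefore attains a positive maximum at some $y^*$. Put $u_*=\kappa(y^*)/(\gamma\nu(y^*))$, so that $\gamma u_*\nu(y)\leq\kappa(y)$ for all $y$.

Let $0<u<u_*$, choose $R>1$ with $u/u_*<1-1/R$, and set $W(x,y)=e^{-ux^\gamma}R^{|y|}$. A birth or a death of type $1$ multiplies $W$ by $1\mp\gamma ux^{\gamma-1}(1+o(1))$, and these jumps have total rate at most $Cx|y|$. As $x\to\infty$, we thus have, uniformly in $y$,
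\[
\frac{LW}W\leq x^\gamma\Big(\gamma u\nu(y)-(1-1/R)\kappa(y)+o(1)|y|\Big).
\]
Since $\kappa(y)\geq c|y|$, this is negative for all $y$ once $x$ is large. As in Step~4, it follows that $h(N,y^*)\leq C_ue^{-uN^\gamma}$ for every $u<u_*$.

Now take $y=y^*$ in~\eqref{eq:freeze}. We have $\EE[Z_v^\gamma]\leq N^\gamma e^{-\gamma\nu(y^*)v}$, and $\PP(Z_t>0)\to1$ as $N\to\infty$. Jensen's inequality, applied conditionally on $Z_t>0$, gives
\[
\PP_{(N,y^*)}(t<\tau_\d)\geq\exp\Big(-u_*\big(1-e^{-\gamma\nu(y^*)t}+o(1)\big)N^\gamma\Big).
\]
For each $t$, a choice of $u$ close to $u_*$ shows that $h(N,y^*)/\PP_{(N,y^*)}(t<\tau_\d)\to0$. Proposition~\ref{prop:nec} concludes the proof.
\end{proof}

\section{Extensions to related models}
\label{sec:ext}

The propositions of Section~\ref{sec:one} do not use the form~\eqref{eq:rates} of the rates. We record three further consequences.

\bigskip\noindent\textbf{Catastrophes.}
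Add to~\eqref{eq:rates} a jump from $n$ to $\d$ at rate $a(n)$. For the one-dimensional logistic chain, \eqref{eq:conv} was known when $a(n)$ is at most a small multiple of $n$~\cite{CV15}, and when $a(n)$ is within $O(n^{1-\varepsilon})$ of a nondecreasing sequence~\cite{CV16b}. For this chain, the next result allows any $a(n)\leq e^{Cn}$, however it oscillates.

\begin{prop}
Let $r\geq1$ and let $\ell$ be admissible. If Assumption~\ref{hyp1} holds and $a(n)\leq e^{C\ell(|n|)}$, then~\eqref{eq:conv} holds. In particular, for $r=1$, \textup{(H1)} and $a(n)\leq e^{Cn^\theta}$ suffice.
\end{prop}

\begin{proof}
In Step~1 of the proof of Theorem~\ref{thm:one}, $q$ increases by $a(n)\leq Ce^{C\ell(|n|)}D_i(n)$, so Proposition~\ref{prop:rates} still applies. For $r=1$ we have $r<1+\theta$, so a large multiple of $k^\theta$ is an admissible gauge.
\end{proof}

\bigskip\noindent\textbf{Births and deaths of the same order.}
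Cooperation and predation produce birth rates comparable with the death rates. They can be handled under a slightly stronger condition on $\ell$.

\begin{prop}
\label{prop:coop}
Consider arbitrary positive rates $B_i,D_i$ satisfying~\eqref{eq:R}, with $\theta>0$ and a gauge such that $\sum_k\ell(k)k^{-1-\theta}<\infty$. Assume that there are $v_1,\ldots,v_r>0$ and $\varepsilon>0$ with $\sum_iv_iB_i\leq(1-\varepsilon)\sum_iv_iD_i$ outside a finite set. Then~\eqref{eq:conv} holds.
\end{prop}

\begin{proof}
For small $\eta>0$, a Taylor expansion shows that $V(n)=\exp(\eta\sum_iv_in_i)$ satisfies $LV\leq-cqV$ outside a finite set. This gives (C1) with $p=1+\theta$. The series condition forces $\ell(k)=O(k^\theta)$, so~\eqref{eq:hlow} gives (C2). For $|n|\leq2N$, we have $\QQ_n[e^{cN^p\sigma_N}]\leq V(n)/h(n)\leq e^{CN\ell(2N)}$. This is (C3) with $\delta_N=C\ell(2N)N^{-\theta}$.
\end{proof}

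The Lotka--Volterra chains of~\cite[Thm.~1.1]{CV21} satisfy $D-B\geq c|n|^2$ and $q\leq C|n|^2$ for large $|n|$. They are covered by Proposition~\ref{prop:coop} with $v_i=1$, $\theta=1$ and $\ell(k)=1+\log k$.

\bigskip\noindent\textbf{Arbitrary constant competition matrices.}
When $\gamma>1$, the positivity requirement of Assumption~\ref{hyp2} can be dropped.

\begin{prop}
Let $r\geq2$ and $\gamma>1$, and let $b_i,d_i>0$ and $c_{ij}\geq0$ be constant. Then~\eqref{eq:conv} holds if and only if no column of $(c_{ij})$ is zero.
\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:two}(i) gives sufficiency. Suppose that the first column is zero, and start from $(N,\one)$. The last $r-1$ coordinates form an autonomous process. Given this process, the $N$ initial individuals of type $1$ are alive at time $t$ independently, with a positive probability that does not depend on $N$. With probability tending to $1$, at least two of them are alive. Hence $\PP_{(N,\one)}(T\leq t)\to0$, while $\PP_{(N,\one)}(t<\tau_\d)$ has a positive limit. Proposition~\ref{prop:nec} rules out~\eqref{eq:conv}.
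\end{proof}

For $\gamma\leq1$, we leave open the classification of the matrices that do not satisfy Assumption~\ref{hyp2}.

\end{document}
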